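\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\tmix}{\mathrm{t}_{\mathrm{mix}}}

\title{A short proof of cutoff for the non reversible SSEP with reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tran proved that the Symmetric Simple Exclusion Process (SSEP) on a segment of length $N$, between reservoirs of densities $p,q\in(0,1)$, mixes at time $\frac{\log N}{2\pi^2}+O(1)$ in diffusive units. We give a short, self-contained proof of this theorem and of its non asymptotic form. The main step shows that two copies of the process which initially differ at one site are within $O(N^{-1/2})$ in total variation after a bounded time. It rests on the fact that a sorted list remains sorted when two consecutive entries are replaced by their average. Negative dependence and crossing inequalities are not needed.
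\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model}

The SSEP with reservoirs is a basic model of a system driven out of equilibrium by its boundary. Fix $N\ge1$ and $p,q\in[0,1]$, and write $[N]=\{1,\dots,N\}$. The process $(\eta_t)_{t\ge0}$ lives on $\Omega=\{0,1\}^N$ and has three kinds of transitions:
\begin{enumerate}
\item for each $x<N$, the values at $x$ and $x+1$ are swapped at rate $N^2$;
\item the value at site $1$ is replaced by an independent $\Ber(p)$ variable at rate $N^2$;
\item the value at site $N$ is replaced by an independent $\Ber(q)$ variable at rate $N^2$.
\end{enumerate}
Let $\Lc$ be its generator, $P_t$ its semigroup and $\mu$ its unique invariant law. The case of interest is $p\ne q$, where a current flows through the segment and reversibility is lost. We study
\[
d(t)=\max_{\eta\in\Omega}\dtv\big(P_t(\eta,\cdot),\mu\big),
\qquad
\tmix(\epsilon)=\inf\{t\ge0: d(t)\le\epsilon\},
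\]
where $\dtv$ is the total variation distance.

\paragraph{Cutoff phenomenon.}
One speaks of \emph{cutoff} when $\tmix(\epsilon)/\tmix(1/4)\to1$ as $N\to\infty$ for every $\epsilon\in(0,1)$. The \emph{window} is $O(1)$ if, in addition, $\tmix(\epsilon)-\tmix(1/4)$ stays bounded for every $\epsilon$. General background can be found in \cite{LP}.

\paragraph{Previous works.}
Without reservoirs, cutoff is due to Lacoin on the segment and the circle \cite{Lacoin1,Lacoin2}. Higher dimensional tori were treated recently by Chen \cite{Chen} and by Hermon, Kozma and Salez \cite{HKS}, who also cover many other graphs. With reservoirs at both ends of the segment, Gantert, Nestoridi and Schmid \cite{GNS} found the order of the mixing time and conjectured cutoff. The reversible case $p=q$ was settled by Gon\c{c}alves, Jara, Marinho and Menezes \cite{GJMM}, and on general networks by Salez \cite{Salez}. For unequal densities on general graphs, Schulman and Sinclair \cite{SS} determine the mixing time up to logarithmic factors.

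The theorems below were proved by Tran \cite{Tran}, and we know of no simpler proof in the literature. His argument, set in the information percolation framework \cite{LS}, follows all the sites that still remember the initial condition. He conditions on the motion of the particles coming from the right reservoir and shows that the set of these sites is conditionally negatively dependent. He bounds its marginals through a two-particle crossing inequality, together with a count of crossings obtained by closing each reservoir in turn. An exponential moment bound for perturbed product measures \cite{MP,Salez} completes the proof.

\paragraph{Our contribution.}
We give a simpler proof, based on two observations.

First, it is enough to handle \emph{one} discrepancy. Near the mixing time, two coupled copies disagree at about $\sqrt N$ sites. We show that each disagreement costs $O(N^{-1/2})$ in total variation, so the triangle inequality is already sharp. This makes negative dependence and the exponential moment bound unnecessary.

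Second, with a single discrepancy we are free to reveal all the other initial values. The discrepancy then starts to the right of everything that is hidden. As a result, its conditional law is \emph{monotone} along the hidden sites at all times. This replaces the crossing inequality. The count of crossings follows from Chebyshev's inequality.

We owe to \cite{Tran} the idea of hiding the output of one reservoir, and that of using the crossings to obtain a conditional bound of order $1/N$. Passing from one discrepancy to many is path coupling \cite{BD}. Tracking the conditional law of one particle given the others goes back at least to Morris \cite{Morris}, and here this law follows a version of the averaging process \cite{AL}. Our $L^2$ computation is a one-site analogue of that in \cite{MP}. The lower bound uses Wilson's method \cite{Wilson}. No result from these papers is assumed.

\subsection{Results}

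\begin{theorem}[Main theorem, \cite{Tran}]\label{thm:main}
Let $p,q,\epsilon\in(0,1)$ be fixed. As $N\to\infty$,
\[
\tmix(\epsilon)=\frac{\log N}{2\pi^2}+O_{p,q,\epsilon}(1).
\]
\end{theorem}

We also recover Tran's uniform version, in which $p$ and $q$ may depend on $N$. Reflecting the segment exchanges $p$ and $q$, and swapping particles with holes turns $(p,q)$ into $(1-p,1-q)$. Neither operation changes $d(t)$, so we may assume
\begin{equation}\label{eq:wlog}
q\le\min\{p,1-p\}.
\end{equation}
Let $S(\eta)=\sum_x\eta(x)$. Let $m(t)$ be the mean of $S(\eta_t)$ for the process with both densities equal to $0$, started from the full configuration $\one$. Set
\[
K=\sqrt{Np}\vee1,\qquad t^*=\inf\{t\ge0: m(t)\le K\}.
\]

\begin{theorem}[Non asymptotic estimates, \cite{Tran}]\label{thm:uniform}
There is a universal constant $C$ such that, for all $N\ge 1$, all $p,q$ satisfying \eqref{eq:wlog} and all $\epsilon\in(0,1)$,
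\[
t^*-C\Big(1+\log\frac1{1-\epsilon}\Big)\le\tmix(\epsilon)\le t^*+C\Big(1+\log\frac1\epsilon+\log\frac1{1-p}\Big).
\]
Moreover, $t^*=\pi^{-2}\log(N/K)+O(1)$, uniformly in all parameters.
\end{theorem}

For fixed $p\in(0,1)$ we have $\log(N/K)=\frac12\log N+O_p(1)$, so Theorem~\ref{thm:uniform} contains Theorem~\ref{thm:main}. As in \cite{Tran}, the upper bound is void for $(p,q)=(1,0)$, and we make no claim of cutoff in that case.

\paragraph{Structure of the proofs.}
Section~\ref{sec:prelim} records two standard moment computations and constructs the process with hidden values. The new argument is in Section~\ref{sec:upper}, which proves the upper bound. Section~\ref{sec:lower} proves the lower bound. Both bounds are expressed through an explicit time $t_0$, which Section~\ref{sec:tstar} compares with $t^*$.

\section{Preliminary}\label{sec:prelim}

\subsection{Some elementary estimates}

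\paragraph{The heat equation.}
For $f:[N]\to\mathbb R$, let $\Delta f(x)=N^2\big(f(x-1)+f(x+1)-2f(x)\big)$, where $f(0)=f(N+1)=0$. The matrix $\Delta$ is symmetric and $e^{t\Delta}$ has non-negative entries. The largest eigenvalue of $\Delta$ is $-\lambda$, with eigenvector $\varphi$, where
\[
\lambda=4N^2\sin^2\frac{\pi}{2(N+1)},\qquad \varphi(x)=\sin\frac{\pi x}{N+1}.
\]
We have $\lambda\ge1$, $\lambda=\pi^2+O(1/N)$, $0\le\varphi\le1$ and $\sum_x\varphi(x)^2=(N+1)/2$.

Let $\rho(x)=p+(q-p)\frac{x}{N+1}$. Applying $\Lc$ to the coordinate function $\eta\mapsto\eta(x)$ gives $\Delta(\eta-\rho)(x)$. Therefore
\begin{equation}\label{eq:heat}
\E_\eta[\eta_t]=\rho+e^{t\Delta}(\eta-\rho).
\end{equation}
In particular $m(t)=\langle\one,e^{t\Delta}\one\rangle$, for the usual scalar product of $\mathbb R^N$. This is at most $e^{-\lambda t}\langle\one,\one\rangle$ and at least $\langle\varphi,e^{t\Delta}\varphi\rangle$, so
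\begin{equation}\label{eq:m}
\tfrac12Ne^{-\lambda t}\le m(t)\le Ne^{-\lambda t}.
\end{equation}
We define $t_0\ge0$ by $Ne^{-\lambda t_0}=K$.

\paragraph{A variance formula.}
Let $Z$ be a Markov chain with a deterministic starting point, generator $\mathcal G$, and jump rates $c(z,z')$ whose sum over $z'$ is bounded. Let $f$ be a function with bounded jumps such that $\mathcal Gf=b-\gamma f$ for some constants $b,\gamma$. Put $\Gamma(z)=\sum_{z'}c(z,z')(f(z')-f(z))^2$. Since $\mathcal G(f^2)=2f\,\mathcal Gf+\Gamma$, the function $V(t)=\Var f(Z_t)$ solves $V'(t)=-2\gamma V(t)+\E[\Gamma(Z_t)]$. Hence
\begin{equation}\label{eq:var}
\Var f(Z_t)=\int_0^te^{-2\gamma(t-s)}\,\E[\Gamma(Z_s)]\,\mathrm ds.
\end{equation}

\subsection{Framework and some definitions}\label{sec:framework}

Fix a site $x$ and two configurations $\eta^0,\eta^1$ that agree outside $x$, with $\eta^i(x)=i$. We build the two corresponding processes together.

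\paragraph{The process with stars.}
Each site holds either a digit, $0$ or $1$, or a star, which stands for a hidden value. Initially, each site $y\neq x$ holds the digit $\eta^0(y)=\eta^1(y)$, and $x$ holds a star, which we call the \emph{marked star}. The evolution is driven by independent Poisson clocks, coins and digits.
\begin{itemize}
\item Each edge rings at rate $2N^2$. Each ring comes with two fair coins, one \emph{public} and one \emph{private}. We use the private coin if both endpoints hold stars, and the public coin otherwise. The contents of the endpoints are swapped if the coin used shows heads.
\item The left reservoir rings at rate $N^2$. The content of site $1$ is then discarded and replaced by a new, unmarked star.
\item The right reservoir rings at rate $N^2$. The content of site $N$ is then discarded and replaced by a $\Ber(q)$ digit.
\end{itemize}
Let $A_t$ be the set of sites holding a star at time $t$. Let $Y_t$ be the position of the marked star, with $Y_t=\dagger$ once it has been discarded. Let $J_t$ be the number of stars discarded by the right reservoir up to time $t$.

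\paragraph{Recovering the SSEP.}
Give the marked star the value $i\in\{0,1\}$, and give every other star an independent $\Ber(p)$ value when it is created. Let $\eta^i_t$ be the configuration of values at time $t$. The coin used at each ring is fair and independent of the past, so each edge performs swaps at rate $N^2$. Thus $(\eta^i_t)_{t\ge0}$ is the SSEP with reservoirs started from $\eta^i$.

\paragraph{The public information.}
Let $\F$ be the $\sigma$-algebra generated by all the clocks, the public coins and the $\Ber(q)$ digits. A private coin can only exchange two stars. Hence $A_t$, $J_t$ and the digits outside $A_t$ are $\F$-measurable. The private coins and the values of the stars are independent of each other and of $\F$. We set
\[
u_t(y)=\Pb(Y_t=y\mid\F),\qquad y\in A_t .
\]

\section{The upper bound}\label{sec:upper}

The upper bound is a consequence of the following estimate.

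\begin{proposition}[Cost of one discrepancy]\label{prop:one}
Let $p\in(0,1)$ and $q\in[0,1]$. If $\eta^0,\eta^1\in\Omega$ differ at a single site, then
\[
\dtv\big(P_3(\eta^0,\cdot),P_3(\eta^1,\cdot)\big)\le\sqrt{\frac{2}{Np(1-p)}}.
\]
\end{proposition}

Its proof uses two lemmas on the process with stars.

\begin{lemma}[Spreading of the marked star]\label{lem:spread}
For every $t\ge0$, almost surely, $\displaystyle\sum_{y\in A_t}u_t(y)^2\le\frac1{J_t+1}$.
\end{lemma}

\begin{lemma}[Many stars exit on the right]\label{lem:exit}
We have $\displaystyle\E\Big[\frac1{J_3+1}\Big]\le\frac8N$.
\end{lemma}

\begin{proof}[Proof of the upper bound]
Assume $p<1$. Let $\kappa$ be the largest value of $\dtv(P_3(\eta^0,\cdot),P_3(\eta^1,\cdot))$ over pairs that differ at a single site. Then
\[
\kappa\le\frac{2}{K\sqrt{1-p}}.
\]
This follows from Proposition~\ref{prop:one} if $Np>1$, and from $\kappa\le1$ otherwise.

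Run two copies of the SSEP with the same swaps and the same resamplings, one from an arbitrary $\eta$ and the other from $\eta'_0\sim\mu$. The set $D_t$ of sites where they disagree evolves as the SSEP with both densities equal to $0$. So $\E|D_t|\le m(t)$ by \eqref{eq:heat}. We can go from $\eta_t$ to $\eta'_t$ by changing $|D_t|$ sites one at a time. The Markov property, convexity and the triangle inequality now give
\[
\dtv\big(P_{t+3}(\eta,\cdot),\mu\big)
\le\E\Big[\dtv\big(P_3(\eta_t,\cdot),P_3(\eta'_t,\cdot)\big)\Big]
\le\kappa\,\E|D_t|\le\kappa Ne^{-\lambda t}.
\]
Taking $t=t_0+r$ with $r\ge0$, we find $d(t_0+r+3)\le2e^{-\lambda r}/\sqrt{1-p}$. Therefore
\begin{equation}\label{eq:upper}
\tmix(\epsilon)\le t_0+3+\frac1\lambda\log\frac{2}{\epsilon\sqrt{1-p}}.\qedhere
\end{equation}
\end{proof}

It remains to prove the proposition and the two lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
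Condition on $\F$. Let $\nu$ be the law of the configuration $\zeta$ obtained at time $3$ by keeping the digits and filling $A_3$ with independent $\Ber(p)$ values. If $Y_3=\dagger$, both $\eta^1_3$ and $\eta^0_3$ have conditional law $\nu$. If $Y_3=y\in A_3$, their conditional laws are $\nu(\cdot\mid\zeta(y)=1)$ and $\nu(\cdot\mid\zeta(y)=0)$. Averaging over $Y_3$, we see that the densities of their laws given $\F$, with respect to $\nu$, differ by
\[
h(\zeta)=\sum_{y\in A_3}u_3(y)\Big(\frac{\zeta(y)}p-\frac{1-\zeta(y)}{1-p}\Big)
=\sum_{y\in A_3}u_3(y)\,\frac{\zeta(y)-p}{p(1-p)}.
\]
Under $\nu$, the terms of this sum are independent and centered. By Lemma~\ref{lem:spread},
\[
\nu(h^2)=\frac{1}{p(1-p)}\sum_{y\in A_3}u_3(y)^2\le\frac1{p(1-p)(J_3+1)}.
\]
The total variation distance between the two conditional laws is $\frac12\nu(|h|)$. By convexity, the Cauchy--Schwarz inequality and Lemma~\ref{lem:exit},
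\[
\dtv\big(P_3(\eta^0,\cdot),P_3(\eta^1,\cdot)\big)
\le\frac12\,\E\big[\nu(|h|)\big]
\le\frac12\sqrt{\E\big[\nu(h^2)\big]}
\le\sqrt{\frac2{Np(1-p)}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Condition on $\F$ and list the numbers $u_t(y)$, $y\in A_t$, from the leftmost site to the rightmost. At time $0$ the list is $(1)$. Each ring acts on it as follows.
\begin{enumerate}
\item[(a)] \emph{An edge with at most one star rings.} A star may move, but it does not pass another star. The list is unchanged.
\item[(b)] \emph{An edge with two stars rings.} The private coin is fair, and independent of $\F$ and of the earlier private coins. So two consecutive entries are each replaced by their average.
\item[(c)] \emph{The left reservoir rings.} The first entry is deleted if site $1$ held a star. Then a $0$ is inserted at the front.
\item[(d)] \emph{The right reservoir rings.} If site $N$ held a star, the last entry is deleted and $J$ increases by one. Otherwise the list is unchanged.
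\end{enumerate}
Each operation maps a non-decreasing list of non-negative numbers to another such list. So \emph{the list is non-decreasing at all times}. Also, no operation increases the sum of the list or its maximum $M_t$, where $M_t=0$ if the list is empty.

Each of the $J_t$ deletions of type (d) before time $t$ therefore removes the maximum of the current list, which is at least $M_t$. The initial sum was $1$, and the sum at time $t$ is still at least $M_t$. Hence $(J_t+1)M_t\le1$. We conclude with $\sum_yu_t(y)^2\le M_t\sum_yu_t(y)\le M_t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
The pair $(A_t,J_t)$ is a Markov chain. Think of the stars discarded on the right as piled up at site $N+1$, and consider the sum of positions
\[
\Phi_t=(N+1)J_t+\sum_{y\in A_t}y.
\]
Let $a_y$ be the indicator of $y\in A_t$ for $y\in[N]$, and set $a_0=1$, $a_{N+1}=0$. For each $y\in\{0,\dots,N\}$, the transitions across $\{y,y+1\}$ increase $\Phi$ by $1$ at rate $N^2a_y(1-a_{y+1})$ and decrease it by $1$ at rate $N^2a_{y+1}(1-a_y)$. Here $y=0$ and $y=N$ account for the reservoirs. The drift of $\Phi$ is thus the constant
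\[
N^2\sum_{y=0}^N(a_y-a_{y+1})=N^2,
\]
and its total jump rate is at most $(N+1)N^2\le2N^3$. Hence $\E[\Phi_3]\ge3N^2$, and \eqref{eq:var} with $\gamma=0$ gives $\Var\Phi_3\le6N^3$.

If $J_3\le N/2$, then $\Phi_3\le N(N+1)\le2N^2$. By Chebyshev's inequality, this has probability at most $6N^3/N^4=6/N$. Otherwise $1/(J_3+1)\le2/N$. Adding the two contributions proves the lemma.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound]
We start the process from $\one$ and use the statistic
\[
F(\eta)=\langle\varphi,\eta-\rho\rangle .
\]
It satisfies $\Lc F(\eta)=\langle\varphi,\Delta(\eta-\rho)\rangle=-\lambda F(\eta)$. By the symmetry of $\varphi$ about the midpoint, and since $p+q\le1$,
\[
F(\one)=\Big(1-\frac{p+q}2\Big)\sum_x\varphi(x)\ge\frac12\sum_x\varphi(x)^2\ge\frac N4 .
\]
Writing $w=Ne^{-\lambda t}$, we get $\E_\one[F(\eta_t)]\ge w/4$, whereas $\mu(F)=0$.

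We now bound the variances. A transition changes $F$ by at most $\pi/N$. Each particle jumps or exits at total rate at most $2N^2$, and particles enter at total rate at most $(p+q)N^2\le2pN^2$. So the function $\Gamma$ in \eqref{eq:var} satisfies $\Gamma(\eta)\le2\pi^2(S(\eta)+Np)$. Since $0\le\rho\le p$, \eqref{eq:heat} and \eqref{eq:m} give $\E_\one[S(\eta_s)]\le Np+Ne^{-\lambda s}$. Therefore
\[
\Var_\one F(\eta_t)\le2\pi^2\int_0^te^{-2\lambda(t-s)}\big(2Np+Ne^{-\lambda s}\big)\,\mathrm ds\le20\,(Np+w),
\]
where we used $\lambda\ge1$. Letting $t\to\infty$ gives $\Var_\mu F\le20Np$. Two applications of Chebyshev's inequality yield
\[
d(t)\ge\Pb_\one\big(F(\eta_t)\ge w/8\big)-\mu\big(F\ge w/8\big)\ge1-1280\,\frac{2Np+w}{w^2}.
\]
Take $t=t_0-r$ with $0\le r\le t_0$, so that $w=Ke^{\lambda r}$. As $K^2\ge Np$ and $K\ge1$, we obtain $d(t_0-r)\ge1-3840\,e^{-\lambda r}$. Hence
\begin{equation}\label{eq:lower}
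\tmix(\epsilon)\ge t_0-\frac1\lambda\log\frac{4000}{1-\epsilon},
\end{equation}
this being trivial when the right-hand side is negative.
\end{proof}

\section{The computation of \texorpdfstring{$t^*$}{t*}}\label{sec:tstar}

\begin{proof}[End of the proof of Theorem~\ref{thm:uniform}]
By \eqref{eq:m}, we have $m(t_0)\le K$, and $m(t)>K$ whenever $t<t_0-\lambda^{-1}\log2$. Since $\lambda\ge1$, it follows that
\[
t_0-1\le t^*\le t_0 .
\]
Combined with \eqref{eq:upper} and \eqref{eq:lower}, this gives the two bounds of Theorem~\ref{thm:uniform} with $C=9$. Finally, $\lambda^{-1}=\pi^{-2}+O(1/N)$ and $0\le\log(N/K)\le\log N$, so
\[
t^*=\frac1\lambda\log\frac NK+O(1)=\frac1{\pi^2}\log\frac NK+O(1).
\]
This proves Theorem~\ref{thm:uniform}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
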